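# Infrared bounds on Landau gauge correlation functions without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact bounds on the ghost and gluon propagators of SU(N) lattice Yang-Mills theory in the absolute Landau gauge, with the gauge field defined as the logarithm of the link. At strong coupling the gauge-fixed measure is strongly log-concave, and the gluon propagator is bounded uniformly in momentum and volume. This proves the infrared finiteness shared by the scaling and decoupling solutions, where earlier exact bounds allowed almost a massless pole in four dimensions. At every coupling the ghost dressing function is integrable, and the Kugo-Ojima parameter $1+u(0)$, averaged over twisted boundary conditions, is a sum of positive jumps between gauge copies. This sum rule gives the scaling relation as a finite-volume inequality.

## 1. Gauge copies, global charges and the infrared limit of Yang-Mills theory

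Our subject is the low-momentum limit of the Landau gauge gluon propagator $D=Z/p^2$ and ghost dressing function $G$. Fischer, Maas and Pawlowski [1] found that the functional equations admit two kinds of solution in $d$ dimensions,

$$
\text{scaling: } Z\sim(p^2)^{2\kappa+2-d/2},\ \ G\sim(p^2)^{-\kappa};\qquad
\text{decoupling: } Z\sim p^2,\ \ G\sim\text{const}. \tag{1}
$$

The gluon propagator is infrared finite or vanishing in both. Only scaling satisfies the Kugo-Ojima criterion $1+u(0)=0$ for a well-defined global color charge [2]. These conclusions rest on power-law ansätze and numerical solutions of truncated equations. The truncations have since been much refined [3]. Simulations on large lattices favor decoupling in $d=3,4$ [4], and they find a finite $D(0)$ also in the strong coupling limit [5].

Much less has been proved. The strongest volume-independent bounds we know are Zwanziger's [6], valid for any minimum of the standard gauge-fixing functional. They state that $\int d^dp\,D(p)/p^2$ is finite and that the constant mode of the field is at most $2\pi/L$ in a box of side $L$. In $d=3,4$ this still allows $D$ to diverge almost like $p^{2-d}$. The horizon condition, which is the lattice counterpart of the Kugo-Ojima criterion, was derived for periodic lattices under additional hypotheses [7]. With free boundaries it holds identically [8].

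We work with the Wilson action $S=\beta\sum_P(1-\frac1N\mathrm{Re\,tr}\,U_P)$, $\beta\ge0$, on a periodic lattice of $V=L^d$ sites, with $d\ge2$, $L\ge3$ and unit spacing. Links are written $\ell=(x,y)$ with $y=x+\hat\mu$. On $su(N)$ we use the product $X\cdot Y=-2\,\mathrm{tr}\,XY$, and $(\,,)$ and $\|\cdot\|$ include the lattice sum. The operator norm $\|\mathrm{ad}X\|$ is the spread of the eigenvalues of $-iX$, so that

$$
|X|^2\le \tfrac N2\|\mathrm{ad}X\|^2. \tag{2}
$$

Let $r(W)=\min\{|X|:e^X=W\}$ be the geodesic distance of $W$ from the identity. The gauge is fixed by taking the absolute minimum of

$$
F_U(g)=\tfrac12\sum_\ell r(g_xU_\ell g_y^{-1})^2 \tag{3}
$$

and averaging over global color rotations. The field $A_\ell$ is the shortest logarithm of the gauge-fixed link. This is the "log $U$" Landau gauge of [9]. With $(\nabla\omega)_\ell=\omega_y-\omega_x$, its covariant derivative and Faddeev-Popov operator are

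$$
(\mathcal D\omega)_\ell=\Phi_\ell\,(\nabla\omega)_\ell+\tfrac12[A_\ell,\omega_x+\omega_y],\qquad
\Phi_\ell=\tfrac{\mathrm{ad}A_\ell}{2}\coth\tfrac{\mathrm{ad}A_\ell}{2},\qquad M=\nabla^T\mathcal D. \tag{4}
$$

For transverse fields, $\nabla^TA=0$, the operator $M$ is symmetric and annihilates constants. We restrict it to their orthogonal complement and write $M_0=\nabla^T\nabla$, with eigenvalues $\hat p^2$. The dressing function $G(p)$ is $\hat p^2$ times the eigenvalue of $\langle M^{-1}\rangle$ at momentum $p\neq0$. The propagator $D(p)$ is the largest eigenvalue of the matrix $(N^2-1)^{-1}\sum_xe^{-ipx}\langle A_\mu(x)\cdot A_\nu(0)\rangle$. Put

$$
\beta_0=\frac{N^2}{48(d-1)},\qquad m^2=\frac N{12}\Big(1-\frac\beta{\beta_0}\Big).
$$

**Theorem 1.** *For $\beta<\beta_0$, every $L$, every momentum including $p=0$, and every real source $J$,*

$$
D(p)\le\frac1{m^2},\qquad \big\langle e^{(J,A)}\big\rangle\le e^{\|J\|^2/2m^2}. \tag{5}
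$$

**Theorem 2.** *For every $\beta$ and $L$,*

$$
G(p)\ge1,\qquad \frac1V\sum_{p\ne0}G(p)\le d\,\Big[1+\frac{4\pi^2(d-1)}{N^2-1}\max(\beta-2\beta_0,0)\Big]. \tag{6}
$$

Both theorems also hold for the Faddeev-Popov measure restricted to the first Gribov region, the usual starting point of the functional equations.

To formulate the Kugo-Ojima criterion in a finite box, fix a direction $\mu$ and let $T=\mathrm{diag}(i,-i,0,\dots,0)$. Keep $U$ periodic, but minimize (3) over transformations with $g_{x+L\hat\mu}=e^{\theta T}g_x$ that are periodic in the other directions. The resulting field is periodic up to a color rotation by $e^{\theta T}$. Let $\xi_\ell=T/L$ on links in direction $\mu$ and $\xi_\ell=0$ otherwise. Define

$$
a(\theta)=\frac1V\sum_xA_\mu(x)\cdot T,\qquad
k(\theta)=\frac1{\|\xi\|^2}\inf_\phi\big[(\xi,\Phi\xi)+2(\xi,\mathcal D\phi)+(\phi,M\phi)\big], \tag{7}
$$

where $\phi$ has the same periodicity as $A$. If there are several absolute minima, we take the smallest $k$.

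When finite, the infimum equals $(\xi,\Phi\xi)-(\xi,\mathcal DM^{-1}\mathcal D^T\xi)$. Thus $k$ is the zero-momentum lattice form of $1+u(0)$, the combination called $e/d-c$ in [9]. We write $\bar k=\frac1{2\pi}\int_0^{2\pi}k\,d\theta$ for its twist average, and $\bar A_\mu=V^{-1}\sum_xA_\mu(x)$ for the constant mode in the untwisted gauge.

**Theorem 3.** *For every configuration $U$, the function $a(\theta)$ has finitely many jumps $\Delta a_i$ per period. They are all positive, and*

$$
\bar k=\frac L{8\pi}\sum_i\Delta a_i,\qquad \frac{L}{2\pi}\,\|\mathrm{ad}\bar A_\mu\|\le\bar k\le1. \tag{8}
$$

*Consequently, for every $\beta$ and $L$,*

$$
D(0)\le\frac{2\pi^2N}{N^2-1}\,L^{d-2}\,\langle\bar k^2\rangle. \tag{9}
$$

*For $\beta\le\beta_0$ one may replace $\langle\bar k^2\rangle$ by $C\langle\bar k\rangle^2$, with a universal constant $C$.*

Theorem 1 gains a factor $p^{d-2}$ over the infrared behavior allowed by [6]. Theorem 3 multiplies the bound $2\pi/L$ by the Kugo-Ojima parameter, configuration by configuration.

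Several ingredients have precedents. Convexity of the fundamental modular region is classical in the continuum [10]. On the lattice it was shown for the standard SU(2) functional, restricted to links of positive trace [11]. Lemma 1 below is the continuum argument applied along a single link; geometers know this property as nonnegative cross-curvature, see [12] for related results. The curvature of the group was played against the Hessian of the Wilson action in [13], without gauge fixing. The balance of smooth response and jumps in (8) is familiar from shocks in disordered elastic systems [14].

## 2. The gauge-fixed measure and the two propagators

We first show that the region of integration is convex and that the Faddeev-Popov operator is concave on it.

**Lemma 1.** *For fixed $W\in SU(N)$, the function $X\mapsto r(e^XW)^2-|X|^2$ is concave on $su(N)$. Moreover $r(e^Xe^Y)\le|X+Y|$.*

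*Proof.* A squared distance is the minimum of $\int_0^1|\dot\gamma|^2ds$ over connecting paths. Every path from $1$ to $e^XW$ has the form $\gamma(s)=e^{sX}w(s)$ with $w(0)=1$ and $w(1)=W$. Bi-invariance of the metric gives $|\dot\gamma|=|X+\dot ww^{-1}|$. Hence

$$
r(e^XW)^2-|X|^2=\min_w\int_0^1\big(2X\cdot\dot ww^{-1}+|\dot ww^{-1}|^2\big)ds,
$$

which is a minimum of affine functions of $X$. The choice $w=e^{sY}$ gives the second claim. ∎

Let $\mathcal B=\{X:\|\mathrm{ad}X\|<2\pi\}$, an open convex set.

**Lemma 2.** *Each $X\in\mathcal B$ is the unique shortest logarithm of $e^X$. At an absolute minimum of (3), twisted or not, $A$ is transverse and all $A_\ell$ lie in $\mathcal B$.*

*Proof.* Suppose a logarithm has eigenvalues $i\lambda_j$, $i\lambda_l$ with $\lambda_j-\lambda_l\ge2\pi$. Shifting $\lambda_j$ by $-2\pi$ and $\lambda_l$ by $2\pi$ gives another logarithm. It is shorter if the inequality is strict, and equally long otherwise. So a shortest logarithm has spread at most $2\pi$, and a unique one lies in $\mathcal B$.

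Now let $X\in\mathcal B$ and $e^Y=e^X$ with $Y\ne X$. Since $X$ is a function of $e^X$, it commutes with $Y$. Their eigenvalues differ by $2\pi in_j$, with integers $n_j$ that sum to zero and do not all vanish. The spread of $Y$ therefore exceeds $2\pi$, and $Y$ is not shortest.

At a minimum choose any shortest logarithms, and transform by $e^\omega$ at a single site $x$ of the period cell. Lemma 1 gives $0\le-(\nabla^TA)_x\cdot\omega+d|\omega|^2$ for all $\omega$, so $\nabla^TA=0$. Two transverse fields cannot differ on exactly one link. Hence each shortest logarithm is unique. ∎

Write $z=\mathrm{ad}A_\ell$. The first variation of $U_\ell=e^{\omega_x}e^{A_\ell+\delta A_\ell}e^{-\omega_y}$ is

$$
\delta U_\ell\,U_\ell^{-1}=\frac{e^z-1}{z}\,(\delta A-\mathcal D\omega)_\ell. \tag{10}
$$

The prefactor is invertible on $\mathcal B$. Thus $\exp$ maps $\mathcal B$ diffeomorphically onto an open set, on which $r^2$ is analytic, and gauge transformations act by $\delta A=-\mathcal D\omega$. Since $(A,\mathcal D\omega)=(A,\nabla\omega)$, the first two derivatives of $F$ along $g=e^{t\omega}$ are $-(A,\nabla\omega)$ and $(\omega,M\omega)$.

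By Lemma 1, each function $h_g(A)=F_{e^A}(g)-\frac12\|A\|^2$ is concave in $A$. The fundamental modular region

$$
\Lambda=\{A:\ h_g(A)\ge0\ \text{for all periodic } g\}
$$

is therefore convex. The condition for $g=1$ says that all logarithms are shortest. So $\Lambda$ is compact, and by Lemma 2 it lies in the space $\mathcal T$ of transverse fields.

For $A\in\mathcal T$ with all $A_\ell\in\mathcal B$ we have $(\omega,M\omega)=\lim_{t\to0}2t^{-2}h_{e^{t\omega}}(A)$. It follows that $M(A)$ is concave in the operator sense. In particular the Gribov region $\Omega$, the set of such fields with $M>0$, is convex, and

$$
M(tA)\ge tM(A)+(1-t)M_0,\qquad 0\le t\le1. \tag{11}
$$

**Lemma 3.** *The gauge-fixed field has, with respect to Lebesgue measure on $\mathcal T$, a density proportional to*

$$
\rho(A)=\det M(A)\,e^{-I(A)},\qquad I=S(e^A)-\sum_\ell\ln j(A_\ell),\qquad j(X)=\det\frac{e^{\mathrm{ad}X}-1}{\mathrm{ad}X}, \tag{12}
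$$

*on the interior $\Lambda^\circ\subset\Omega$, and zero elsewhere.*

*Proof.* Let $\mathcal G_0$ be the group of gauge transformations with $g_0=1$, and let $\Psi(A,g)$ be the transform of $e^A$ by $g$. This is a smooth map from $\mathcal T\times\mathcal G_0$ to the space of link configurations, which has the same dimension. It maps $\Lambda\times\mathcal G_0$ onto that space. The boundary of a convex set has measure zero, so $\Lambda^\circ$ is nonempty and $\Psi(\Lambda^\circ\times\mathcal G_0)$ has full measure.

A point of $\Lambda^\circ$ has the form $A=tA'$ with $A'\in\Lambda$ and $0<t<1$. Concavity gives $h_g(A)\ge(1-t)h_g(0)>0$ for every nonconstant $g$, and (11) gives $M(A)>0$. The minimum on the orbit is thus unique up to constant $g$. Together with Lemma 2, this shows that $\Psi$ is injective on $\Lambda^\circ\times\mathcal G_0$.

By invariance of the Haar measure it suffices to compute the Jacobian at $g=1$. By (10) it is $\prod_\ell j(A_\ell)$ times the determinant of $(\delta A,\omega)\mapsto\delta A-\mathcal D\omega$. This map is the identity on $\mathcal T$, so only the longitudinal part of $\mathcal D\omega$ contributes. Up to isomorphisms independent of $A$, that part is $\nabla^T\mathcal D=M$. ∎

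**Lemma 4.** *For every $\beta\ge0$, the function $I-\frac12m^2\|A\|^2$ is convex on the fields with all $A_\ell\in\mathcal B$. Also $I(0)=0$ and $I\ge\frac N{24}\|A\|^2$.*

*Proof.* We have $-\ln j(X)=\mathrm{tr}f(i\,\mathrm{ad}X)$, where

$$
f(s)=-\ln\frac{\sin(s/2)}{s/2}=\sum_{n\ge1}\frac{\zeta(2n)}n\Big(\frac s{2\pi}\Big)^{2n}=\frac{s^2}{24}+\dots
$$

The function $f(s)-s^2/24$ is convex and nonnegative for $|s|<2\pi$. The trace of a convex function of a Hermitian matrix is convex, and $\mathrm{tr}(i\,\mathrm{ad}X)^2=N|X|^2$. Hence $-\ln j(X)-\frac N{24}|X|^2$ is convex and nonnegative.

For the action, consider a line $A+t\eta$. By Duhamel's formula, the second derivative of $\mathrm{tr}\,U_P$ is a sum over ordered pairs of links $\ell,\ell'\in P$. Each term is an average of expressions $\pm\mathrm{tr}(v\,\eta_\ell\,v'\,\eta_{\ell'})$ with unitary $v,v'$. By the Cauchy-Schwarz inequality its modulus is at most $\frac12|\eta_\ell||\eta_{\ell'}|$. The sum is therefore bounded by $2\sum_{\ell\in P}|\eta_\ell|^2$. Every link lies in $2(d-1)$ plaquettes, so

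$$
\Big|\frac{d^2S}{dt^2}\Big|\le\frac{4(d-1)\beta}N\|\eta\|^2=\Big(\frac N{12}-m^2\Big)\|\eta\|^2 .
$$

Adding the two contributions proves convexity. The remaining claims follow from $S\ge0$ and $S(1)=0$. ∎

In the next two proofs the measure is $\rho\,dA$, normalized on either $R=\Lambda^\circ$ or $R=\Omega$. In both cases global color invariance gives $\langle A\rangle=0$.

*Proof of Theorem 1.* The function $\ln\det$ is increasing and concave on positive matrices, so $\ln\det M(A)$ is concave. By Lemma 4 and the convexity of $R$, the density is $e^{-m^2\|A\|^2/2}$ times a log-concave function. For such a measure the Brascamp-Lieb inequality [15] states that

$$
\mathrm{Var}\,O\le m^{-2}\big\langle\|\partial O/\partial A\|^2\big\rangle \tag{13}
$$

for every Lipschitz function $O$. With $O=(J,A)$, this bounds the covariance operator of $A$ by $1/m^2$, which is the first claim.

Multiplying the density by $e^{t(J,A)}$ preserves the hypothesis. Hence the second derivative of $\ln\langle e^{t(J,A)}\rangle$ is at most $\|J\|^2/m^2$ for all $t$. Its value and first derivative vanish at $t=0$, and two integrations give the second claim. ∎

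The traceless part of $\frac12(U-U^\dagger)$ is a 1-Lipschitz function of $A$. By (13), its propagator in this gauge obeys the same bound.

*Proof of Theorem 2.* Concavity gives $\langle M\rangle\le M(\langle A\rangle)=M_0$. The inverse is operator convex and decreasing, so $\langle M^{-1}\rangle\ge\langle M\rangle^{-1}\ge M_0^{-1}$. This is $G\ge1$.

For the upper bound we contract the field by a factor $0<t<1$. Let $n=\dim\mathcal T$ and let $n'$ be the size of $M$, so that $n+n'=dV(N^2-1)$. From (11),

$$
\frac{\det M(tA)}{\det M(A)}\ge t^{n'}\Big(1+\frac{1-t}t\,\mathrm{tr}\,M^{-1}M_0\Big).
$$

Equation (2) gives $\|A\|^2\le2\pi^2NdV$. Lemma 4 then yields

$$
I(tA)-I(A)\le-\frac{1-t}2\Big(\frac N{12}+tm^2\Big)\|A\|^2\le(1-t)\Sigma,
$$

where $\Sigma=4\pi^2d(d-1)V\max(\beta-2\beta_0,0)$. Since $tR\subset R$,

$$
1\ge t^n\Big\langle\frac{\rho(tA)}{\rho(A)}\Big\rangle\ge t^{n+n'}e^{-(1-t)\Sigma}\Big(1+\frac{1-t}t\,\langle\mathrm{tr}\,M^{-1}M_0\rangle\Big).
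$$

The last expectation value is therefore finite, and letting $t\to1$ bounds it by $n+n'+\Sigma$. It equals $(N^2-1)\sum_{p\ne0}G(p)$, which proves (6). ∎

## 3. The Kugo-Ojima parameter and the zero-momentum gluon

Let $E(\theta)$ be the minimum of (3) with twist $\theta$. This function has period $2\pi$. We show that $k$ is its curvature between kinks, so that periodicity forces the kinks to balance the integral of $k$.

*Proof of Theorem 3.* Let $g$ be a minimizer at twist $\theta$, with field $A$. Nearby transformations with twist $\theta+s$ are $e^{sx_\mu T/L}e^{\phi_x}g_x$, with $\phi$ as in (7). Since $r$ is invariant under conjugation, they give

$$
F(s,\phi)=\tfrac12\sum_\ell r\big(e^{\phi_x}e^{A_\ell}e^{-\phi_y}e^{-s\xi_\ell}\big)^2 .
$$

At $\phi=0$, Lemma 1 implies, for all $s$,

$$
E(\theta+s)\le E(\theta)-s(A,\xi)+\tfrac12s^2\|\xi\|^2 .
$$

Here $(A,\xi)=Va/L$ and $\|\xi\|^2=4V/L^2$. Hence $E-\frac12\|\xi\|^2\theta^2$ is concave, and every minimizer satisfies

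$$
E'(\theta+)\le-Va/L\le E'(\theta-). \tag{14}
$$

So $a=-LE'/V$ wherever $E$ is differentiable, and $a$ can only jump upward.

By Lemma 2, $F(s,\phi)$ is analytic near the origin. Its $s$-derivative is minus the product of $\xi$ with the logarithm of the argument of $r$. Varying that logarithm with (10) gives

$$
F=E(\theta)-s(A,\xi)+\tfrac12\big[s^2(\xi,\Phi\xi)+2s(\xi,\mathcal D\phi)+(\phi,M\phi)\big]+\text{third order}. \tag{15}
$$

Next we choose minimizers that depend smoothly on $\theta$. Write $g_x=e^{\theta x_\mu T/L}\tilde g_x$ with periodic $\tilde g$. Then (3) is a globally subanalytic function on $[0,2\pi]\times SU(N)^V$, because $r^2$ is a minimum over the compact set $\bar{\mathcal B}$ under an analytic constraint. Its sets of minimizers form a globally subanalytic family. By definable choice and the monotonicity theorem [16], any such one-parameter family of nonempty sets has a selection that is $C^2$ outside finitely many points.

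Away from these points $E$ is $C^2$. Inserting $\phi=s\phi_1$ in (15) shows that $E''$ is at most the bracket in (7), for every minimizer and every $\phi_1$. Along the selection we have $\phi=s\phi_1+O(s^2)$ for some $\phi_1$, and equality holds. Therefore

$$
E''(\theta)=\|\xi\|^2\,k(\theta)
$$

outside a finite set. The concavity found above gives $k\le1$ and shows that $E'$ has bounded variation. The total change of $E'$ over one period vanishes:

$$
0=\frac{4V}{L^2}\int_0^{2\pi}k\,d\theta-\frac VL\sum_i\Delta a_i .
$$

This is the sum rule in (8).

At $\theta=0$, every global color rotation of a minimizer is again a minimizer. Rotate $\bar A_\mu$ to diagonal form, with its two extreme eigenvalues in the first two places. The two possible orders give $a=\pm2\|\mathrm{ad}\bar A_\mu\|$. By (14), the jump at $\theta=0$ is at least $4\|\mathrm{ad}\bar A_\mu\|$. Dropping all other jumps gives the lower bound in (8).

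Hypercubic symmetry gives $D(0)=V\langle|\bar A_\mu|^2\rangle/(N^2-1)$, so (2) and (8) imply (9). For $\beta\le\beta_0$ the measure is log-concave. Borell's lemma [17] states that then $\langle q^2\rangle\le C\langle q\rangle^2$ for every seminorm $q$, with universal $C$. Applying it to $q=\|\mathrm{ad}\bar A_\mu\|$ before using (8) gives the last claim. ∎

A violation of the twist-averaged Kugo-Ojima criterion is thus due entirely to discontinuities of the gauge fixing. This is a quantitative counterpart of the connection between decoupling and broken global symmetries argued for in [1]. Conversely, if the criterion is approached fast enough that $\langle\bar k^2\rangle=o(L^{2-d})$, then $D(0)\to0$, whatever the coupling.

To compare with (1), suppose that the infinite-volume limits exist and behave as $Z\sim(p^2)^{\kappa_A}$ and $G\sim(p^2)^{-\kappa}$. Theorem 1 gives $\kappa_A\ge1$ for $\beta<\beta_0$, and decoupling saturates this bound. Theorem 2 gives $0\le\kappa<d/2$ for all $\beta$.

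Suppose in addition the finite-size behavior $D(0)\sim L^{2-2\kappa_A}$ and $\langle\bar k^2\rangle\sim L^{-4\kappa}$, as suggested by Kugo's relation $1+u(0)=1/G(0)$ [2]. Then (9) becomes

$$
\kappa_A\ge2\kappa+2-\frac d2 ,
$$

and scaling saturates this bound. For the value $\kappa\approx0.595$ of [1] in four dimensions, it forces $D(0)=O(L^{-0.38})$. A nonzero propagator that vanishes at the origin has no positive spectral representation. These assumptions enter only the translation into exponents; the three theorems do not use them.

We close with the limits of these results. They concern the logarithmic gauge functional, and they do not cover the local minima selected by a numerical algorithm. Theorem 1 requires a bare 't Hooft coupling $2N^2/\beta>96(d-1)$, so it does not reach the continuum limit. Theorem 3 concerns the twist average of $1+u(0)$, not its value at a single boundary condition. Which of the two solutions in (1) is realized remains open. For the Kugo-Ojima criterion, eq. (8) reduces that question to whether $L\sum_i\Delta a_i$ vanishes in the infinite-volume limit.
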